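# A short proof of the existence and smooth approximation of optimal liquid crystal drops

Claude

*Autonomous unpublished manuscript*

**Abstract.** Giacomini and Paparini proved that the Oseen–Frank energy with Rapini–Papoular anchoring has a minimizer among drops of given volume with inner boundaries. They also proved that every minimizer is bounded and that the minimum equals the infimum over smooth drops. We give a short proof of the whole theorem, for nematics and cholesterics, from textbook facts about $BV$ functions. The smooth drops are superlevel sets of one explicit function. We use no regularity theory for free discontinuity problems, no $\sigma^2$-convergence and no concentration-compactness.

## 1. Introduction

### 1.1 The theorem

The bulk and surface energy densities are
$$
\begin{aligned}
2W(n,\nabla n)={}&K_{11}(\operatorname{div}n)^2+K_{22}(n\cdot\operatorname{curl}n+q_0)^2+K_{33}|n\times\operatorname{curl}n|^2\\
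&+K_{24}\big[\operatorname{tr}((\nabla n)^2)-(\operatorname{div}n)^2\big],\\
g(n,\nu)={}&\gamma\big(1+\lambda(n\cdot\nu)^2\big).
\end{aligned}
$$
Throughout we assume
$$
K_{11},K_{22}>K_{24}>0,\quad K_{33}>0,\quad q_0\in\mathbb R,\quad \gamma>0,\quad -\tfrac12\le\lambda\le1,\quad m>0 .
$$

Let $\mathcal A_m$ be the class of pairs $(\Omega,\Gamma)$ such that $\Omega\subset\mathbb R^3$ has finite perimeter and volume $m$, and $\Gamma$ is a rectifiable set of density-one points of $\Omega$ with $\mathcal H^2(\Gamma)<\infty$. Let $\mathcal N(\Omega,\Gamma)$ be the set of $n\in SBV(\mathbb R^3;\mathbb R^3)$ such that $|n|=1_\Omega$ a.e., $\nabla n\in L^2$, and $J_n\subset\partial^*\Omega\cup\Gamma$ up to an $\mathcal H^2$-null set. Define
$$
\tilde{\mathscr F}(\Omega,\Gamma)=\inf_{n\in\mathcal N(\Omega,\Gamma)}\Big\{\int_\Omega W(n,\nabla n)\,dx+\int_{\partial^*\Omega}g(n,\nu)\,d\mathcal H^2+\int_\Gamma\big[g(n^+,\nu)+g(n^-,\nu)\big]d\mathcal H^2\Big\},\tag{1}
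$$
where the inner trace is used on $\partial^*\Omega$. For an open set $A$ with smooth boundary, define
$$
\mathscr F(A)=\inf_{n\in W^{1,2}(A;\mathbb S^2)}\Big\{\int_AW(n,\nabla n)\,dx+\int_{\partial A}g(n,\nu)\,d\mathcal H^2\Big\}.
$$
The infima over $n$ are attained, and [GP] writes them as minima. We do not need this fact, but we prove it in the Appendix.

**Theorem** (Giacomini–Paparini [GP, Theorem 4.1]).

*(a) $\tilde{\mathscr F}$ attains its minimum on $\mathcal A_m$.*

*(b) For every minimizer $(\Omega,\Gamma)$, the set $\Omega$ is bounded, up to a null set.*

*(c) $\min_{\mathcal A_m}\tilde{\mathscr F}=\inf\{\mathscr F(A): A\text{ open with smooth boundary},\ |A|=m\}$.*

### 1.2 Previous work

Earlier existence results for related models restrict the geometry of the drop. Lin and Poon [LP] treat convex drops, Li and Wang [LW] treat $M$-uniform domains, and Geng and Lin [GL] treat a class of planar drops. The only proof of the Theorem that I know is the one in [GP], which runs as follows.

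- **Part (a)** uses $\sigma^2$-convergence of rectifiable sets [DFT], semicontinuity theorems for quasiconvex and jointly convex integrands in $SBV$, and concentration-compactness. The authors remark that $\sigma^2$-convergence can be avoided by working with the directors.
- **Part (b)** uses a separate truncation argument.
- **Part (c)** is the longest, and parallels the relaxation theorem of [BCS]. The set is first approximated from inside using [CT]. The director is then replaced by a minimizer of an auxiliary Mumford–Shah problem, as in [BC]. The regularity theory for sphere-valued minimizers [CL] makes the jump set essentially closed and identifies its Minkowski content. Finally a tubular neighbourhood is removed, and the remaining set is smoothed using [S].

### 1.3 What is new

The contribution is the proof, above all that of (c).

**Smooth drops from one function.** We never regularize the jump set. The smooth drops are the sets $\{v\zeta|w|^3>t\}$ with director $w/|w|$. Here $w$ is a smoothed lattice interpolant of the given director, $v$ cuts off most of the jump set, and $\zeta$ cuts off the lattice points affected by the rest. Integrating in $t$ handles the outer boundary, the two-sided anchoring energy and the constraint $|n|=1$ together. This replaces all the tools listed above for (c), and gives directors that are smooth up to the boundary.

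**One estimate for (a) and (b).** Both follow from a lower volume bound for a penalized problem, and splitting of the drop never has to be excluded. This matters for cholesterics. The August 2024 arXiv version of [GP] excludes splitting by the inequality $\tilde{\mathscr F}(\eta\Omega,\eta\Gamma)\le\eta\tilde{\mathscr F}(\Omega,\Gamma)$ for $\eta>1$. When $q_0=0$ the correct factor is $\eta^2$, which suffices. When $q_0\ne0$ the energy also has a term of order $\eta^3$, so that correction is not available. I have not checked this point in the journal version.

**Semicontinuity by hand.** The bulk density is convex on the relevant matrices, so quasiconvexity is not needed. The surface term follows from one algebraic identity and the chain rule.

Several ingredients are borrowed. Averaging over translated lattices comes from Gobbino [G] and Chambolle [C]. Treating most of the jump set sharply and the rest crudely is also in [C]; see [CFI] for a recent general density theorem. Section 5 follows the scheme of Goldman and Novaga [GN] for the prescribed curvature problem. The surface part of Lemma 5 is the usual argument for jointly convex integrands [AFP, Theorem 5.22]. The convexity of $g$ is [GP, Lemma 5.1], which we reprove.

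### 1.4 Standard facts

We use Sard's theorem, the coarea formula, De Giorgi's formula $|D1_\Omega|=\mathcal H^2\llcorner\partial^*\Omega$, and the isoperimetric inequality $\mathcal H^2(\partial^*\Omega)\ge4|\Omega|^{2/3}$. For a rectifiable set $\Sigma$ and a unit vector $e$, the area formula gives
$$
\int_{e^\perp}\#\big(\Sigma\cap(y+\mathbb Re)\big)\,dy\le\mathcal H^2(\Sigma).\tag{2}
$$
We also use the following facts from [AFP, Chapters 3 and 4] about bounded maps $u\in SBV$.

**(F1) Structure.** Up to an $\mathcal H^2$-null set, $J_u$ is covered by countably many rotated $C^1$ graphs, to which the jump normal $\nu$ is a.e. normal. Also $\nabla u=0$ a.e. on $\{u=0\}$. If $B$ is a ball and $\mathcal H^2$-a.e. point of $\partial B$ is a Lebesgue point of $u$, then $u1_B$ and $u1_{B^c}$ are in $SBV$, with traces $u$ and $0$ on $\partial B$.

**(F2) Chain rule** (Theorem 3.96). If $\Phi\in C^1$ and $\Phi(0)=0$, then
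$$
D(\Phi\circ u)=D\Phi(u)\nabla u\,dx+\big(\Phi(u^+)-\Phi(u^-)\big)\otimes\nu\ \mathcal H^2\llcorner J_u .
$$

**(F3) Slicing** (Theorems 3.107 and 3.108). On a.e. line parallel to a given unit vector $e$, the restriction of $u$ is in $SBV$, has approximate derivative $(\nabla u)e$, and jumps only on $J_u$. Its one-sided limits are $u^\pm$ on $J_u$, and equal the Lebesgue value of $u$ elsewhere.

**(F4) Compactness** (Theorems 4.7 and 4.8). Suppose $\|u_k\|_\infty+\|\nabla u_k\|_2+\mathcal H^2(J_{u_k})$ is bounded. Then a subsequence converges a.e. to some $u\in SBV_{\rm loc}$, with $\nabla u_k\rightharpoonup\nabla u$ in $L^2$ and $\mathcal H^2(J_u)<\infty$.

The letters $c,C$ denote positive constants depending only on $m$ and the material constants.

## 2. Reformulation

### 2.1 The bulk density

The gradient $M$ of a unit vector field with value $s$ satisfies $M^Ts=0$. Rotate so that $s=e_3$. Then the third row of $M$ vanishes, and with $\omega=M_{21}-M_{12}$,
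$$
\begin{aligned}
2W(s,M)={}&K_{24}\sum_{i,j\le2}M_{ij}^2+K_{33}(M_{13}^2+M_{23}^2)+(K_{11}-K_{24})(\operatorname{tr}M)^2\\
&+(K_{22}-K_{24})\omega^2+K_{22}(2q_0\omega+q_0^2).
\end{aligned}
$$
The quadratic part is positive definite. Adding a constant to $W$ shifts all energies at volume $m$ equally, so we may assume
$$
c(1+|M|^2)\le W(s,M)\le C(1+|M|^2)\qquad(|s|=1,\ M^Ts=0).\tag{3}
$$
Put $f(0,M)=0$ and, for $s\neq0$ and $\hat s=s/|s|$,
$$
f(s,M)=|s|^3\,W\big(\hat s,\ |s|^{-1}(\mathrm{Id}-\hat s\otimes\hat s)M\big).
$$
Thus $f(w,\nabla w)=|w|^3W(n,\nabla n)$ when $w\ne0$ is smooth and $n=w/|w|$. The function $f$ is a convex quadratic polynomial in $M$, with coefficients continuous in $s\in\mathbb R^3$. For $|s|\le1$,
$$
0\le f(s,M)\le C(|s|^2+|M|^2),\qquad|\partial_Mf(s,M)|\le C(|s|+|M|).\tag{4}
$$

### 2.2 The surface density

Extend $g$ by $g(s,p)=\gamma\big(|s|^2|p|+\lambda(s\cdot p)^2/|p|\big)$ and $g(s,0)=0$. Then
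$$
\tfrac\gamma2|s|^2|p|\le g(s,p)\le2\gamma|s|^2|p|.\tag{5}
$$
For $|q|=1$ let $\xi_q(s)=\gamma\big(|s|^2q+2\lambda(s\cdot q)s-\lambda(s\cdot q)^2q\big)$. For $|p|=1$, expanding both sides shows that
$$
\gamma^{-1}\big(g(s,p)-\xi_q(s)\cdot p\big)=\tfrac12|p-q|^2\big(|s|^2-\lambda(s\cdot q)^2\big)+\lambda\big(s\cdot(p-q)\big)^2 .
$$
The right side is nonnegative: term by term if $0\le\lambda\le1$, and by Cauchy–Schwarz if $-\frac12\le\lambda<0$. It vanishes for $q=p$. Since $g$ is even and one-homogeneous in $p$,
$$
g(s,p)=\max_{|q|=1}|\xi_q(s)\cdot p|,\qquad g(s,q)=\xi_q(s)\cdot q.\tag{6}
$$
In particular $g(s,\cdot)$ is subadditive.

### 2.3 One unknown

Let
$$
X=\{u\in SBV(\mathbb R^3;\mathbb R^3):\ |u|\in\{0,1\}\text{ a.e.},\ \nabla u\in L^2,\ \mathcal H^2(J_u)<\infty\}.
$$
For $u\in X$ put $\Omega_u=\{|u|=1\}$ and
$$
S(u)=\int_{J_u}\big[g(u^+,\nu)+g(u^-,\nu)\big]d\mathcal H^2,\qquad E(u)=\int f(u,\nabla u)\,dx+S(u).
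$$
The traces $u^\pm$ lie in $\mathbb S^2\cup\{0\}$. Apply (F2) to $1_{\Omega_u}=|u|^2$. It shows that $\Omega_u$ has finite perimeter, that $(\nabla u)^Tu=0$ a.e., and that $\partial^*\Omega_u$ is, up to a null set, the part of $J_u$ where one trace vanishes. The rest of $J_u$, which we call $\Gamma_u$, consists of density-one points of $\Omega_u$.

Hence $u\in\mathcal N(\Omega_u,\Gamma_u)$, and its energy in (1) is $E(u)$. Conversely, each $n\in\mathcal N(\Omega,\Gamma)$ lies in $X$ and has $\Gamma_n\subset\Gamma$ up to a null set, so its energy in (1) is at least $E(n)$. By (3), (5) and the isoperimetric inequality,
$$
E(u)\ge c\big(|\Omega_u|+\|\nabla u\|_2^2+\mathcal H^2(J_u)\big),\qquad E(u)\ge2\gamma|\Omega_u|^{2/3}.\tag{7}
$$

Let $X_{\rm sm}\subset X$ consist of the maps $n1_A$, where $A$ is a bounded, possibly empty, open set with $C^\infty$ boundary and $n\in C^\infty(\overline A;\mathbb S^2)$. Let $I$ and $I_{\rm sm}$ be the infima of $E$ over $X$ and $X_{\rm sm}$ under the constraint $|\Omega_u|=m$. A finite-energy director on a smooth set $A$, extended by zero, lies in $\mathcal N(A,\emptyset)$. Therefore
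$$
I=\inf_{\mathcal A_m}\tilde{\mathscr F}\ \le\inf_{A\text{ smooth},\,|A|=m}\mathscr F(A)\ \le\ I_{\rm sm}<\infty.\tag{8}
$$

### 2.4 Removing the volume constraint

**Lemma 1.** *There is $\Lambda>0$ such that $G(u)=E(u)+\Lambda\big||\Omega_u|-m\big|$ satisfies $G\ge I$ on $X$ and $G\ge I_{\rm sm}$ on $X_{\rm sm}$. Both inequalities are strict when $|\Omega_u|\ne m$.*

*Proof.* Write $u\ne0$ as $u=\bar u(\cdot/\tau)$, where $|\Omega_{\bar u}|=m$ and $\tau^3=|\Omega_u|/m$. Splitting $W$ into its quadratic, linear and constant parts gives $E(u)=\alpha_1\tau+\alpha_2\tau^2+\alpha_3\tau^3$, where $\alpha_2$ includes $S(\bar u)$. By (7), $\sum|\alpha_j|\le LE(\bar u)$ for a constant $L\ge1$. Since $|\tau^j-1|\le|\tau^3-1|$ and $E(u)\ge0$,
$$
E(u)\ge E(\bar u)\big(1-L|\tau^3-1|\big)_+\ge I-\frac{LI}m\big||\Omega_u|-m\big| .
$$
The final bound also holds for $u=0$. As $X_{\rm sm}$ is invariant under dilations, the bound holds on $X_{\rm sm}$ with $I_{\rm sm}$ in place of $I$. Take $\Lambda=1+LI_{\rm sm}/m$. ∎

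## 3. Approximation by smooth drops

In this section fix $u\in X$ with $|\Omega_u|=m$, and $\varepsilon>0$. We first cut off most of the jump set at the sharp cost.

**Lemma 2.** *There are a compact set $K\subset J_u$ and a function $v\in C_c^\infty(\mathbb R^3;[0,1])$, vanishing near $K$, such that*
$$
\mathcal H^2(J_u\setminus K)<\varepsilon,\qquad\int_{\Omega_u}(1-v)\,dx<C\varepsilon,\qquad\int g(u,\nabla v)\,dx<S(u)+C\varepsilon .
$$

*Proof.* By (F1) and inner regularity, there are finitely many disjoint compact sets $K_j\subset J_u$, each contained in a $C^1$ graph $\Sigma_j$, whose union $K$ satisfies the first inequality. Choose $\eta_j\in C_c^\infty(\mathbb R^3;[0,1])$ equal to $1$ near $K_j$. Take their supports disjoint and so close to the $K_j$ that $\sum_j\int_{\Sigma_j\setminus K_j}\eta_j\,d\mathcal H^2<\varepsilon$. Fix $\psi\in C_c^\infty((-1,1);[0,1])$, equal to $1$ near $0$ and monotone on each side of $0$.

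In coordinates where $\Sigma_j=\{x_3=b(x')\}$, put
$$
\beta_j(x)=\eta_j(x)\,\psi\Big(\frac{x_3-b(x')}\delta\Big),\qquad p(x')=(-\nabla b(x'),1).
$$
Then $\nabla\beta_j=\psi\nabla\eta_j+\delta^{-1}\eta_j\psi'p$. As $\delta\to0$, both $\beta_j$ and $\psi\nabla\eta_j$ tend to $0$ in $L^1$. Subadditivity and the substitution $x=(x',b(x')+\delta t)$ give
$$
\int g(u,\nabla\beta_j)\,dx\le o(1)+\int_{\mathbb R^2}\int_{-1}^1|\psi'(t)|\,\eta_j(x)\,g\big(u(x),p(x')\big)\,dt\,dx'.
$$
The function $|\psi'|$ has integral $1$ on each side of $0$. So for a.e. $x'$ with $(x',b(x'))\in K_j$, the inner integral tends to $g(u^+,p)+g(u^-,p)$, by (F3). If $(x',b(x'))\notin K_j$, its upper limit is at most $4\gamma\,\eta_j(x',b(x'))|p|$, by (5). The integrands are uniformly bounded and supported in a fixed compact set. Since $p$ is normal to $\Sigma_j$ and $|p|\,dx'$ is the area element,
$$
\limsup_{\delta\to0}\sum_j\int g(u,\nabla\beta_j)\,dx\le S(u)+4\gamma\varepsilon .
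$$

Take a ball containing the supports of the $\eta_j$ and all but $\varepsilon$ of the volume of $\Omega_u$. Choose $\chi\in C_c^\infty(\mathbb R^3;[0,1])$ equal to $1$ on this ball, with $|\nabla\chi|\le1$. For small $\delta$, the $C^1$ function $\chi-\sum_j\beta_j$ has all the required properties except smoothness. Let $v$ be a sufficiently fine mollification of it. ∎

The rest of the jump set has small area, so we can remove it crudely.

**Lemma 3.** *For $h>0$ there are smooth maps $w_h:\mathbb R^3\to\overline B_1$ and $\zeta_h:\mathbb R^3\to[0,1]$ such that*
$$
\int(1-\zeta_h)\,dx\le C\varepsilon h,\qquad\int|\nabla\zeta_h|\,dx\le C\varepsilon,\tag{9}
$$
$$
\int|w_h-u|^2dx+\int_{\{v\zeta_h>0\}}|\nabla w_h-\nabla u|^2dx\to0\quad\text{as }h\to0.\tag{10}
$$

*Proof.* Fix Borel representatives of $u$ and $\nabla u$, with $|u|\le1$. Let $a^h(z)$ be the matrix with columns $a_i^h(z)=\int_0^1\nabla u(z+the_i)e_i\,dt$. By continuity of translations, $a^h\to\nabla u$ in $L^2$. By (F3), for a.e. $z$ whose three edges $[z,z+he_i]$ miss $J_u$,
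$$
\frac{u(z+he_i)-u(z)}h=a^h_i(z),\qquad i=1,2,3.\tag{11}
$$
By (2) and Fubini's theorem, the points $z$ with an edge meeting $J_u\setminus K$ form a set of volume at most $3h\varepsilon$. So there is a Borel set $Z_h$ with $|Z_h|\le3h\varepsilon$ such that (11) holds whenever $z\notin Z_h$ and $\operatorname{dist}(z,K)>h$.

*Choice of a lattice.* Let $Y=y+h\mathbb Z^3$, with $y$ uniformly distributed in $[0,h)^3$. For $F\ge0$, the mean of $\sum_{z\in Y}F(z)$ is $h^{-3}\int F$. Hence $\#(Y\cap Z_h)$ has mean at most $3\varepsilon h^{-2}$. Likewise
$$
T_h=\sum_{z\in Y}\int_{B_{3h}(z)}\big(|u(z)-u(x)|^2+|a^h(z)-\nabla u(x)|^2\big)\,dx
$$
has mean
$$
\int_{B_3}\big(\|u-u(\cdot+hx)\|_2^2+\|a^h-\nabla u(\cdot+hx)\|_2^2\big)\,dx,
$$
which tends to $0$. By Markov's inequality we can choose $y=y(h)$ so that both quantities are at most three times their means.

*The cut-off.* Fix a smooth $\theta:\mathbb R^3\to[0,1]$, equal to $0$ on $B_3$ and to $1$ outside $B_4$. Put
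$$
\zeta_h(x)=\prod_{z\in Y\cap Z_h}\theta\Big(\frac{x-z}h\Big).
$$
There are at most $9\varepsilon h^{-2}$ factors. Each contributes at most $Ch^3$ to the first integral in (9) and $Ch^2$ to the second. This proves (9).

*The interpolant.* Let $w_h$ be the piecewise trilinear interpolant of $u|_Y$, convolved with a nonnegative mollifier supported in $B_h$. On each lattice cube, the interpolant is a convex combination of the vertex values. Its $i$-th derivative is a convex combination of the difference quotients along the edges parallel to $e_i$. Since $1+\sqrt3<3$, the vectors $w_h(x)$ and $\partial_iw_h(x)$ are convex combinations of, respectively,
$$
u(z)\quad\text{and}\quad\frac{u(z+he_i)-u(z)}h,\qquad z\in Y\cap B_{3h}(x).
$$
For small $h$, $v$ vanishes within distance $4h$ of $K$. If $v(x)\zeta_h(x)>0$, then (11) holds at all these points $z$. So the expression in (10) is at most $T_h$, which tends to $0$. ∎

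**Proposition 4.** $I_{\rm sm}=I$.

*Proof.* Write $w=w_h$ and $\zeta=\zeta_h$, and put
$$
\phi=v\,\zeta\,|w|^3,\qquad U=\{w\ne0\},\qquad n=w/|w|\ \text{ on }U .
$$
The function $\phi:\mathbb R^3\to[0,1]$ is continuous, compactly supported, and smooth on $U$. For $t>0$, the set $A_t=\{\phi>t\}$ has compact closure in $U$. By Sard's theorem, $n1_{A_t}\in X_{\rm sm}$ for a.e. $t\in(0,1)$. Lemma 1 then gives
$$
I_{\rm sm}\le\int_{A_t}W(n,\nabla n)\,dx+\int_{\partial A_t}g(n,\nu)\,d\mathcal H^2+\Lambda|A_t\,\triangle\,\Omega_u| .
$$
Integrate over $t\in(0,1)$ and use the coarea formula:
$$
I_{\rm sm}\le\int v\zeta f(w,\nabla w)\,dx+\int_Ug(n,\nabla\phi)\,dx+\Lambda\int|\phi-1_{\Omega_u}|\,dx.\tag{12}
$$

We let $h\to0$. Put $M_h=\nabla w$ on $\{v\zeta>0\}$ and $M_h=\nabla u$ elsewhere. By (10), $(w,M_h)\to(u,\nabla u)$ in $L^2$.

The first term of (12) is at most $\int f(w,M_h)$. By (4) and the continuity of $f$, this tends to $\int f(u,\nabla u)$.

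For the second term, note that $\nabla\phi=\zeta|w|^3\nabla v+v|w|^3\nabla\zeta+3v\zeta|w|(\nabla w)^Tw$. Subadditivity, (5) and $|w|\le1$ give
$$
g(n,\nabla\phi)\le g(w,\nabla v)+2\gamma|\nabla\zeta|+6\gamma|M_h^Tw| .
$$
Here $g(w,\nabla v)\to g(u,\nabla v)$ and $M_h^Tw\to(\nabla u)^Tu=0$ in $L^1$. By Lemma 2 and (9), the upper limit of the second term is at most $S(u)+C\varepsilon$.

Finally $\phi\to v1_{\Omega_u}$ in $L^1$, so the limit of the third term is at most $C\varepsilon$.

Hence $I_{\rm sm}\le E(u)+C\varepsilon$. Since $u$ and $\varepsilon$ were arbitrary, $I_{\rm sm}\le I$. The reverse inequality is in (8). ∎

## 4. Compactness and lower semicontinuity

**Lemma 5.** *Let $u_k\in X$ vanish outside a fixed set of finite volume, with $\sup_k E(u_k)<\infty$. Then there is $u\in X$ with $E(u)\le\liminf E(u_k)$ such that, along a subsequence, $u_k\to u$ and $\nabla u_k\rightharpoonup\nabla u$ in $L^2$. In particular $|\Omega_{u_k}|\to|\Omega_u|$ along this subsequence.*

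*Proof.* Pass to a subsequence realizing the lower limit. By (7), (F4) and dominated convergence, a further subsequence converges a.e., and as stated, to some $u\in X$.

*Bulk term.* By convexity,
$$
f(u_k,\nabla u_k)\ge f(u_k,\nabla u)+\partial_Mf(u_k,\nabla u):(\nabla u_k-\nabla u).
$$
By (4) and dominated convergence, $f(u_k,\nabla u)\to f(u,\nabla u)$ in $L^1$, and $\partial_Mf(u_k,\nabla u)$ converges strongly in $L^2$. So $\liminf\int f(u_k,\nabla u_k)\ge\int f(u,\nabla u)$.

*Surface term.* We may assume that the measures
$$
\mu_k=\big[g(u_k^+,\nu_k)+g(u_k^-,\nu_k)\big]\,\mathcal H^2\llcorner J_{u_k}
$$
converge weakly* to a measure $\mu$. Then $\mu(\mathbb R^3)\le\liminf S(u_k)$. For $(a,b,q)\in\mathbb R^3\times\mathbb R\times\mathbb S^2$, let $\Phi(s)=\cos(a\cdot s+b)\,\xi_q(s)$. By (F2) and (6),
$$
\operatorname{div}(\Phi\circ u_k)-\operatorname{tr}\big(D\Phi(u_k)\nabla u_k\big)\,dx=\big(\Phi(u_k^+)-\Phi(u_k^-)\big)\cdot\nu_k\ \mathcal H^2\llcorner J_{u_k}\le\mu_k .
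$$
The left side converges in distributions to the same expression for $u$. Let $\sigma$ be the density of the absolutely continuous part of $\mu$ with respect to $\mathcal H^2\llcorner J_u$. Using (F2) for $u$, we obtain
$$
\big(\Phi(u^+)-\Phi(u^-)\big)\cdot\nu\le\sigma\qquad\mathcal H^2\text{-a.e. on }J_u .
$$
Outside one null set, this holds for a countable dense set of parameters $(a,b,q)$, and hence by continuity for all of them. At a given point, choose $q=\nu$ and choose $a,b$ with $\cos(a\cdot u^\pm+b)=\pm1$, which is possible because $u^+\ne u^-$. By (6), $g(u^+,\nu)+g(u^-,\nu)\le\sigma$. Integrating gives $S(u)\le\mu(\mathbb R^3)$. ∎

## 5. Existence and boundedness

For $0<R<\infty$, let $X_R$ be the set of $u\in X$ vanishing a.e. outside $B_R$, and let $X_\infty=X$. By Lemma 5, $G$ has a minimizer on $X_R$ for each finite $R$. We write $\operatorname{spt}u$ for the essential support of $u$.

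**Lemma 6.** *There are $\rho>0$ and $N<\infty$, independent of $R\in(0,\infty]$, such that the support of every minimizer $u$ of $G$ on $X_R$ is covered by at most $N$ open balls of radius $2\rho$.*

*Proof.* Since $G(u)\le G(0)=\Lambda m$, we have $|\Omega_u|\le2m$. Define $\rho$ by $\Lambda|B_\rho|^{1/3}=\gamma$. Fix $x\in\operatorname{spt}u$ and let $V(r)=|\Omega_u\cap B_r(x)|$. This function is locally Lipschitz, and positive for $r>0$.

By (F1), for a.e. $r$ the maps $u_{\rm in}=u1_{B_r(x)}$ and $u_{\rm out}=u-u_{\rm in}$ lie in $X_R$. Each acquires a new boundary of area $V'(r)$, so (5) gives
$$
E(u_{\rm in})+E(u_{\rm out})\le E(u)+4\gamma V'(r).
$$
Minimality gives $E(u)\le E(u_{\rm out})+\Lambda V(r)$. Together with (7), this yields, for a.e. $r<\rho$,
$$
2\gamma V^{2/3}\le E(u_{\rm in})\le\Lambda V+4\gamma V'\le\gamma V^{2/3}+4\gamma V'.
$$
Thus $(V^{1/3})'\ge1/12$, and $V(\rho)\ge(\rho/12)^3$.

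A subset of $\operatorname{spt}u$ with mutual distances at least $2\rho$ therefore has at most $N=2m(12/\rho)^3$ points. The balls of radius $2\rho$ centred at the points of a maximal such subset cover $\operatorname{spt}u$. ∎

**Proof of the Theorem.**

(a) Let $u$ minimize $G$ on $X_R$, with $R<\infty$. The union of the balls in Lemma 6 has at most $N$ connected components, each of diameter at most $4N\rho$. The restrictions of $u$ to these components have disjoint compact supports. Translate them so that their supports are again disjoint and lie in $B_{R_0}$, where $R_0$ depends only on $N$ and $\rho$. This changes neither energy nor volume. Hence
$$
\min_{X_{R_0}}G\le\min_{X_R}G\qquad\text{for all }R<\infty .
$$
Every element of $X_{\rm sm}$ lies in some $X_R$ with $R<\infty$. So a minimizer $u_*$ of $G$ on $X_{R_0}$ satisfies $G(u_*)\le I_{\rm sm}=I$, by Proposition 4. By Lemma 1, $|\Omega_{u_*}|=m$ and $E(u_*)=I$. By (8), $(\Omega_{u_*},\Gamma_{u_*})$ minimizes $\tilde{\mathscr F}$ on $\mathcal A_m$.

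(b) Let $(\Omega,\Gamma)$ be any minimizer, and let $(n_k)$ be a minimizing sequence in (1). Then $E(n_k)\to I$. Lemma 5 gives $u\in X$ with $|u|=1_\Omega$ a.e. and $E(u)\le I$. By Lemma 1, $u$ minimizes $G$ on $X$. Lemma 6 with $R=\infty$ shows that $\Omega$ is bounded, up to a null set.

(c) This follows from (8) and Proposition 4. ∎

## Appendix. The infimum in (1) is attained

This is [GP, Theorem 3.9]. It was not used above. Taking $\Gamma=\emptyset$ gives the same statement for $\mathscr F(A)$, when that is finite.

Let $\Sigma=\partial^*\Omega\cup\Gamma$. Take a minimizing sequence $(n_k)$, converging to $n$ as in Lemma 5. The jump parts of $Dn_k$ converge in distributions to that of $Dn$, and their total variations are at most $2\mathcal H^2\llcorner\Sigma$. Hence $n\in\mathcal N(\Omega,\Gamma)$. The bulk term is lower semicontinuous, so it suffices to show that the traces of $d_k=n_k-n$ on $\Sigma$ tend to $0$ in measure.

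Let $\{x_3=b(x')\}$ be one of countably many $C^1$ graphs covering almost all of $\Sigma$. Let $P_\delta$ be the set of $x'$ for which $\{x'\}\times(b(x'),b(x')+\delta)$ misses $\Sigma$. By (2), $P_\delta$ increases to a set of full measure as $\delta\downarrow0$. By (F3), the trace from above satisfies
$$
\int_{P_\delta}|d_k^+(x',b(x'))|^2dx'\le\frac2\delta\|d_k\|_2^2+2\delta\|\nabla d_k\|_2^2 .
$$
Let $k\to\infty$ and then $\delta\to0$. The trace from below is treated in the same way. ∎

## References

Statement numbers in [GP] refer to the August 2024 arXiv version.

[AFP] L. Ambrosio, N. Fusco, D. Pallara, *Functions of Bounded Variation and Free Discontinuity Problems*, Oxford University Press, 2000.

[BC] A. Braides, V. Chiadò Piat, Integral representation results for functionals defined on $SBV(\Omega;\mathbb R^m)$, *J. Math. Pures Appl.* 75 (1996).

[BCS] A. Braides, A. Chambolle, M. Solci, A relaxation result for energies defined on pairs set-function and applications, *ESAIM Control Optim. Calc. Var.* 13 (2007).

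[C] A. Chambolle, An approximation result for special functions with bounded deformation, *J. Math. Pures Appl.* 83 (2004).

[CFI] S. Conti, M. Focardi, F. Iurlano, Approximation of $SBV$ functions with possibly infinite jump set, arXiv:2309.16557.

[CL] M. Carriero, A. Leaci, $S^k$-valued maps minimizing the $L^p$ norm of the gradient with free discontinuities, *Ann. Scuola Norm. Sup. Pisa Cl. Sci.* 18 (1991).

[CT] G. E. Comi, M. Torres, One-sided approximation of sets of finite perimeter, *Rend. Lincei Mat. Appl.* 28 (2017).

[DFT] G. Dal Maso, G. A. Francfort, R. Toader, Quasistatic crack growth in nonlinear elasticity, *Arch. Ration. Mech. Anal.* 176 (2005).

[G] M. Gobbino, Finite difference approximation of the Mumford–Shah functional, *Comm. Pure Appl. Math.* 51 (1998).

[GL] Z. Geng, F. Lin, The two-dimensional liquid crystal droplet problem with a tangential boundary condition, *Arch. Ration. Mech. Anal.* 243 (2022); arXiv:2106.10668.

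[GN] M. Goldman, M. Novaga, Volume-constrained minimizers for the prescribed curvature problem in periodic media, *Calc. Var. Partial Differential Equations* 44 (2012); arXiv:1103.5161.

[GP] A. Giacomini, S. Paparini, A shape optimization problem for nematic and cholesteric liquid crystal drops, *ESAIM Control Optim. Calc. Var.* 31 (2025), article 47; arXiv:2408.05651.

[LP] F.-H. Lin, C.-C. Poon, On nematic liquid crystal droplets, in *Elliptic and Parabolic Methods in Geometry*, A K Peters, 1996.

[LW] Q. Li, C. Wang, On a variational problem of nematic liquid crystal droplets, arXiv:2211.01218.

[S] T. Schmidt, Strict interior approximation of sets of finite perimeter and functions of bounded variation, *Proc. Amer. Math. Soc.* 143 (2015).
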